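\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmax}{\widetilde{\max}}

\begin{document}

\begin{center}{\Large Sharp solvability and regularity for the exterior Dirichlet problems of Hessian quotient equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3mm}

\noindent{\small{\bf Abstract:} We consider Hessian quotient equations $S_k(D^2u)/S_l(D^2u)=g$, $k\ge2$, outside a bounded set in $\R^n$, $n\geq3$, with $u$ asymptotic to a given profile plus a constant $c$. There is a finite number $c_*$ such that a viscosity solution exists if and only if $c\ge c_*$. For smooth data, the solution is smooth up to the boundary for every $c>c_*$, while for $c=c_*$ it is Lipschitz but never $C^{1,1}$ near the boundary. These results hold outside every regular sublevel set of a proper uniformly $k$-convex function. Such a set need not be star-shaped, contractible or connected, and no other smooth set with connected exterior admits solutions for all smooth boundary values.}

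\medskip
\noindent{\small{\bf Keywords:} Hessian quotient equations; exterior Dirichlet problem; necessary and sufficient conditions; boundary regularity; asymptotic behavior}

\noindent{\small{\bf 2020 MSC.} 35J60, 35J25, 35B40, 35B65}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a nonempty bounded open set and $E=\R^n\setminus\ol\Omega$. This paper concerns the problem
\begin{align}
S_{k,l}(D^2u):=\frac{S_k(D^2u)}{S_l(D^2u)}&=g(x)\quad\mbox{in }E,\label{eq}\\
u&=\phi\quad\mbox{on }\partial\Omega.\label{bc}
\end{align}
Here $0\le l<k\le n$, $S_j(M)$ is the $j$th elementary symmetric function of the eigenvalues of $M$, $S_0=1$, and $g\in C^0(\ol E)$ is positive. The case $l=0$ is the $k$-Hessian equation, which includes the Monge--Amp\`ere equation ($k=n$). For $k=n=3$, $l=1$, $g=1$ one obtains a special Lagrangian equation. We always assume $k\ge2$, since the equation is linear for $k=1$.

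Caffarelli and Li \cite{CL} solved $\det D^2u=1$ outside a strictly convex domain, with $u$ asymptotic to $\frac12x^TAx+b\cdot x+c$, for all sufficiently large $c$. Li and Lu \cite{LL} showed that for this equation the constants $c$ which occur form a closed half-line; see also \cite{WB2}. For large $c$ and strictly convex $\Omega$, viscosity solutions were constructed for Hessian equations by Dai and Bao \cite{DB} and by Bao, Li and Li \cite{BLL}, and for Hessian quotient equations by Dai \cite{D}, Li and Li \cite{LiLi}, and Jiang, Li and Li \cite{JLL}. Dai, Bao and Wang \cite[Theorem 1.3]{DBW} considered $g=g_0(\sqrt{x^TAx})+O(|x|^{-\beta})$, $\beta>2$, again for large $c$ and strictly convex $\Omega$, with $A$ positive definite and subject to an algebraic restriction. Extending \cite{WB1}, they also found the exact range of $c$ for radial solutions outside a ball \cite[Theorem 1.1]{DBW}.

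More recently, Li and Xiao \cite{LX} obtained solutions of $S_k(D^2u)=1$ which are smooth up to the boundary, for large $c$ and for $\Omega$ star-shaped and strictly $(k-1)$-convex. The closest work to ours is that of Liao and Bao \cite{LB}. On the same domains they obtained classical solutions of \eqref{eq}, \eqref{bc} for every admissible matrix $A$, under an integral condition on $g$. When $g$ decays fast enough, they can prescribe any sufficiently large $c$. Related equations are treated in \cite{Lei1,Lei2}.

These results leave three questions. Which constants $c$ occur when there is no symmetry? For which of them is the solution classical? On which domains can the problem be solved? We answer all three.

Let $\Gamma_k$ be the cone of symmetric matrices $M$ with $S_j(M)>0$ for $1\le j\le k$. A $C^2$ function is \emph{uniformly $k$-convex} if its Hessian lies in $\Gamma_k$ at each point. The boundary $\partial\Omega$ is \emph{strictly $(k-1)$-convex} if its second fundamental form, taken positive for a ball, lies in $\Gamma_{k-1}$.

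\begin{definition}
A continuous function $u$ is a \emph{viscosity subsolution} of \eqref{eq} if $D^2\psi(x)\in\Gamma_k$ and $S_{k,l}(D^2\psi(x))\ge g(x)$ whenever $\psi\in C^2$ touches $u$ from above at $x$. It is a \emph{viscosity supersolution} if $S_{k,l}(D^2\psi(x))\le g(x)$ whenever $\psi$ touches $u$ from below at $x$ and $D^2\psi(x)\in\Gamma_k$. It is a \emph{viscosity solution} if it is both. It is \emph{$k$-convex} if $D^2\psi(x)\in\ol{\Gamma_k}$ whenever $\psi$ touches $u$ from above at $x$.
\end{definition}

\begin{definition}
We write $\Omega\in\mathcal D_k$ if $\Omega=\{\rho<0\}$ for a uniformly $k$-convex $\rho\in C^2(\R^n)$ such that $\rho\to+\infty$ at infinity and $D\rho\ne0$ on $\{\rho=0\}$.
\end{definition}

\begin{definition}
A \emph{profile} for $g$ is a $C^2$ function $U$, defined outside a ball, such that for some $A\in\Gamma_k$ and $\beta>2$,
\begin{equation}\label{profile}
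D^2U(x)\to A,\qquad g(x)-S_{k,l}(D^2U(x))=O(|x|^{-\beta}),\qquad |x|\to\infty.
\end{equation}
\end{definition}

The basic example is $g=1+O(|x|^{-\beta})$ and $U=\frac12x^TAx+b\cdot x$, with any $b\in\R^n$ and any $A\in\Gamma_k$ satisfying $S_{k,l}(A)=1$. Given a profile, we prescribe
\begin{equation}\label{inf}
\lim_{|x|\to\infty}\big(u(x)-U(x)\big)=c.
\end{equation}

\begin{theorem}\label{thm1}
Let $n\ge3$, $2\le k\le n$, $0\le l<k$, $\Omega\in\mathcal D_k$, $\phi\in C^2(\partial\Omega)$, and let $U$ be a profile for $g$. There is $c_*\in\R$ such that \eqref{eq}, \eqref{bc}, \eqref{inf} has a viscosity solution $u_c\in C^0(\ol E)$ if and only if $c\ge c_*$. The solution is unique, and $u_c-U-c=O(|x|^{-p})$ for every $p<\min\{\beta,n\}-2$. If $D^2U-A=O(|x|^{-\sigma})$ for some $\sigma>0$, then
\begin{equation}\label{rate}
u_c-U-c=\begin{cases}O(|x|^{2-\min\{\beta,n\}}),&\beta\ne n,\\ O(|x|^{2-n}\ln|x|),&\beta=n.\end{cases}
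\end{equation}
\end{theorem}

Our main result is that the same number $c_*$ is the threshold for classical solvability.

\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, suppose also that $\partial\Omega$ and $\phi$ are of class $C^{m,\alpha}$ and that $g\in C^{m-2,\alpha}_{\rm loc}(\ol E)\cap C^{0,\alpha}(\ol E)$, where $m\ge4$ and $0<\alpha<1$.

{\rm(i)} For every $c>c_*$, $u_c\in C^{m,\alpha}_{\rm loc}(\ol E)$ and $D^2u_c\in\Gamma_k$ on $\ol E$.

{\rm(ii)} $u_{c_*}$ belongs to $C^{0,1}_{\rm loc}(\ol E)$ and is of class $C^{m,\alpha}_{\rm loc}$ outside a ball. There is no neighborhood $\mathcal N$ of $\partial\Omega$ such that $D^2u_{c_*}\in L^\infty(E\cap\mathcal N)$.

\noindent In both cases $D^2u_c\to A$ at infinity.
\end{theorem}

The class of domains cannot be enlarged.

\begin{theorem}\label{thm3}
Let $n,k,l$ be as above, let $\partial\Omega$ be smooth and $E$ connected, and let $U$ be a profile for $g$. The following are equivalent.

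{\rm(i)} $\Omega\in\mathcal D_k$.

{\rm(ii)} For every $\phi\in C^\infty(\partial\Omega)$, \eqref{eq}, \eqref{bc}, \eqref{inf} has a viscosity solution for some $c$.

{\rm(iii)} \eqref{eq} has a viscosity subsolution $u\in C^0(\ol E)$ with $u=-|x|^2$ on $\partial\Omega$.

{\rm(iv)} $\partial\Omega$ is strictly $(k-1)$-convex, and for every $y\in E$ there is a $k$-convex $v\in C^0(\R^n)$ with $v(y)>\max_{\ol\Omega}v$.
\end{theorem}

\begin{remark}
The class $\mathcal D_k$ contains the strictly star-shaped, strictly $(k-1)$-convex domains of \cite{LX,LB}, hence the strictly convex ones. For $k<n$ it also contains sets with the homotopy type of any smooth bounded open subset of $\R^{n-k}$. On the other hand, strict $(k-1)$-convexity alone does not give solvability. See Remarks \ref{ex1}--\ref{ex3}.
\end{remark}

\begin{remark}
As far as we know, the exact range of $c$ was previously known only for the Monge--Amp\`ere equation and in the radial case. Regularity up to the boundary was known only for large $c$, even for the Monge--Amp\`ere equation. We do not determine whether $u_{c_*}$ is smooth at every interior point.
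\end{remark}

\begin{remark}
Any $C^2$ solution of \eqref{eq} near infinity with $D^2U\to A\in\Gamma_k$ is a profile. Hence, by \cite[Theorem 1.4]{LB} applied outside a ball, every right-hand side treated in \cite{LB} has a profile. Lemma \ref{Aprofile} gives profiles for nonradial $g$ tending to $1$ at an arbitrarily slow power rate.
\end{remark}

\begin{remark}
The asymptotic function in \cite[Theorem 1.3]{DBW} (we refer to the arXiv version) is $u_0=\int_0^r\theta h_0(\theta)\,d\theta$, where $r=\sqrt{x^TAx}$ and $h_0$ solves an ODE. If $g_0\equiv1$, or $A$ is scalar, or $(k,l)=(n,0)$, then $S_{k,l}(D^2u_0)=g_0$ and we may take $U=u_0+b\cdot x$.

In the remaining cases $u_0$ need not describe any solution, which is why we use \eqref{profile}. For example, let $l=0$, $2\le k<n$, and let $A>0$ be nonscalar with $S_k(A)=1$. The function $\Lambda(x)=r^{-2}S_k^{ij}(A)(Ax)_i(Ax)_j$ is not constant; let $\bar t$ be its supremum. The choice $h_0=1+(1+r^2)^{-1/2}$ corresponds to
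$$g_0=h_0^k+\bar t\,rh_0^{k-1}h_0'=1+(k-\bar t)r^{-1}+O(r^{-2}),\qquad u_0=\tfrac12r^2+r+O(1).$$
If $u=u_0+O(1)$ solved $S_k(D^2u)=g_0$, then $R^{-1}(u-\frac12r^2)(Rx)\to r$ as $R\to\infty$. Stability of viscosity solutions would give $S_k^{ij}(A)D_{ij}r=(k-\bar t)/r$ for $x\neq0$. But the left side equals $(k-\Lambda)/r$.
\end{remark}

The difficulty in Theorem \ref{thm2} is that boundary estimates usually start from a smooth subsolution with the given boundary values \cite{G}, and explicit ones are available only for large $c$. Near $c_*$ we have only a continuous subsolution, with no control of its normal derivative. Lemma \ref{key} shows that such a subsolution still satisfies a tangential differential inequality on $\partial\Omega$. This inequality replaces smoothness of the subsolution in the gradient estimate, in the mixed estimate and in the double normal estimate.

Section 2 constructs subsolutions and supersolutions. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 3, 4 and 5. The Appendix collects auxiliary lemmas.

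\section{The normalized operator, subsolutions and supersolutions}

Put $F=S_{k,l}^{1/(k-l)}$ and $f=g^{1/(k-l)}$. On the convex cone $\Gamma_k$, the function $F$ is smooth, concave and homogeneous of degree one, $DF>0$, and $F$ tends to zero at $\partial\Gamma_k$; see \cite{CNS,T}. In particular $\tr DF\ge F(I)$.

In the spirit of Krylov \cite{K2}, we rewrite the equation with an operator defined on all matrices. For symmetric $M$ and $z>0$, let $G(M,z)$ be the unique $\theta\in\R$ such that
$$M-\theta I\in\Gamma_k,\qquad F(M-\theta I)=z.$$
By the implicit function theorem $G$ is smooth. It is orthogonally invariant in $M$ and homogeneous of degree one in $(M,z)$. It is jointly concave, because its subgraph $\{M-\theta I\in\Gamma_k,\ F(M-\theta I)\ge z\}$ is convex. With $G^{ij}=\partial G/\partial M_{ij}$ and $\kappa=1/F(I)$, we have
\begin{gather}
(G^{ij})>0,\qquad \textstyle\sum_iG^{ii}=1,\qquad-\kappa\le G_z<0,\label{G1}\\
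G(M+\theta I,z)=G(M,z)+\theta,\qquad G(M+Z,z)\ge G(M,z)\ \mbox{ for }Z\in\ol{\Gamma_k}.\label{G2}
\end{gather}
The trace of a matrix in $\Gamma_2$ exceeds its norm. Hence for every unit vector $\nu$,
\begin{equation}\label{G3}
G(M,z)<\frac{\tr M}{n},\qquad G(M,z)<\frac{\tr M-\nu^TM\nu}{n-1}.
\end{equation}
Subsolutions and supersolutions of \eqref{eq} are exactly the viscosity subsolutions and supersolutions of $G(D^2u,f)=0$ in the usual sense \cite{CIL}. By \eqref{G3}, subsolutions are subharmonic and harmonic functions are supersolutions.

If $M'$ is the restriction of the quadratic form $M$ to $\nu^\perp$, then $S_j(M+N\nu\otimes\nu)=S_j(M)+NS_{j-1}(M')$. Together with $DS_j>0$ on $\Gamma_k$ for $1\leq j\le k$, this gives
\begin{equation}\label{block}
M'\in\Gamma_{k-1}\iff M+N\nu\otimes\nu\in\Gamma_k\ \mbox{ for some, hence all large, }N.
\end{equation}

Write $E_R=E\cap B_R$, where always $\ol\Omega\subset B_R$. In Sections 2--4 we use only two consequences of $\Omega\in\mathcal D_k$. The first is that $\partial\Omega$ is $C^2$ and strictly $(k-1)$-convex, by \eqref{block}. The second, obtained by taking multiples of $\rho$, is:
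\begin{itemize}
\item[(P)] For every large $R$ there is $\rho_R\in C^0(\ol{E_R})$ such that $\rho_R=0$ on $\partial\Omega$ and $\rho_R-|x|^2$ is $k$-convex in $E_R$.
\end{itemize}
Both properties are invariant under translations, so we may assume $0\in\Omega$.

Near infinity we use the radius attached to the linearized operator, as in \cite{LB}, where the idea is credited to Bao and Jiang. Set
$$a=DF(A),\qquad L_0=a^{ij}D_{ij},\qquad s=s(x)=(x^Ta^{-1}x)^{1/2}.$$
Then $L_0\chi(s)=\chi''+(n-1)\chi'/s$ and $|D^2\chi(s)|\le C(|\chi''|+|\chi'|/s)$. By \eqref{profile}, for $s$ large and $|Z|$ small,
\begin{equation}\label{taylor}
|F(D^2U+Z)-f-\tr(aZ)|\le C(|D^2U-A|+|Z|)|Z|+Cs^{-\beta}.
\end{equation}
Fix $0<p<\min\{\beta,n\}-2$.

\begin{lemma}\label{far}
There are $\eta,R_0>0$ such that $U+\chi(s)$ is a subsolution and $U-\chi(s)$ is a supersolution wherever $s\ge R_0$ and the $C^2$ function $\chi$ satisfies
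\begin{equation}\label{chi}
s^{-1-p}\le\chi'\le\eta s,\qquad-(1+p)\chi'\le s\chi''\le0.
\end{equation}
In particular, if $T>0$ and $R$ is large depending on $T$, then $U-T(R/s)^p$ is a subsolution and $U+T(R/s)^p$ is a supersolution in $\{s>R\}$.
\end{lemma}

\begin{proof}
By \eqref{chi}, $L_0\chi\ge(n-2-p)\chi'/s$ and $|D^2\chi|\le C\chi'/s\le C\eta$. For $Z=\pm D^2\chi$, the right side of \eqref{taylor} is at most
$$C\big(|D^2U-A|+\eta+s^{2+p-\beta}\big)\chi'/s.$$
This is less than $L_0\chi$ if $\eta$ is small and $R_0$ is large. Finally, $\chi=-T(R/s)^p$ satisfies \eqref{chi} for $s\ge R$ as soon as $TpR^p\ge1$ and $Tp\le\eta R^2$.
\end{proof}

We enlarge $R_0$ so that $\ol\Omega\subset\{s<R_0\}$ and $\chi_0=-s^{-p}/p$ satisfies \eqref{chi} for $s\ge R_0$.

\begin{lemma}\label{sub}
There is a subsolution $w\in C^0(\ol E)$ such that $w=\phi$ on $\partial\Omega$ and $w-U$ has a finite limit at infinity.
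\end{lemma}

\begin{proof}
Extend $\phi$ to $C^2(\R^n)$ and take $R$ with $\{s\le3R_0\}\subset B_R$. By (P) and \eqref{G2}, $w_0=\phi+K\rho_R$ satisfies $G(D^2w_0,f)\ge G(D^2\phi,f)+2K\ge0$ in $E_R$ for large $K$. Choose $N>0$ so large that $U+\chi_0+N(s-2R_0)$ is less than $w_0$ on $\{s=R_0\}$ and greater than $w_0$ on $\{s=3R_0\}$.

Let $\zeta$ be a smooth positive function with $\zeta=1$ on $(0,1]$ and $-(1+p)\le\tau\zeta'(\tau)/\zeta(\tau)\le0$, with equality on the left for $\tau\ge2$. Choose $R_1>3R_0$ with $N+R_1^{-1-p}\le\eta R_1$, and put
$$\chi_1(s)=N\int_{2R_0}^s\zeta(\tau/R_1)\,d\tau,\qquad V=U+\chi_0+\chi_1.$$
For $R_0\le s\le R_1$, $\chi_1=N(s-2R_0)$ is convex in $x$, so $V$ is a subsolution there by Lemma \ref{far} and \eqref{G2}. For $s\ge R_1$, $\chi_0+\chi_1$ satisfies \eqref{chi}, so $V$ is a subsolution there too. Since $p>0$, $V-U$ has a finite limit. Take $w=w_0$ for $s\le R_0$, $w=\max\{w_0,V\}$ for $R_0\le s\le3R_0$, and $w=V$ for $s\ge3R_0$.
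\end{proof}

\begin{lemma}\label{super}
There is a supersolution $W\in C^0(\ol E)$ with $W-U\to0$ at infinity.
\end{lemma}

\begin{proof}
Take $R$ with $\{s\le R_0\}\subset B_{R/2}$. For large $N$, the harmonic function $h=N(R^{2-n}-|x|^{2-n})$ is less than $U-\chi_0$ on $\partial B_{R/2}$ and greater than $U-\chi_0$ on $\partial B_{2R}$. Take $W=h$ in $\ol E\cap B_{R/2}$, $W=\min\{h,U-\chi_0\}$ in $B_{2R}\setminus B_{R/2}$, and $W=U-\chi_0$ outside $B_{2R}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\begin{prop}\label{perron}
Let $w\in C^0(\ol E)$ be a subsolution with $w=\phi$ on $\partial\Omega$ and $w-U\to c'$ at infinity. Then \eqref{eq}, \eqref{bc}, \eqref{inf} has a unique solution $u_c$ for every $c\ge c'$.
\end{prop}

\begin{proof}
Let $T=c-c'+1$. For large $R$, the subsolution $U+c-T(R/s)^p$ is less than $w$ on $\{s=R\}$. Replace $w$ in $\{s\geq R\}$ by the maximum of the two functions. This gives a subsolution $\ul u$ satisfying \eqref{bc} and \eqref{inf}.

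Choose $C\geq c$ with $W+C\ge\phi$ on $\partial\Omega$, and let $T'=C-c+1$. For large $R$, the supersolution $U+c+T'(R/s)^p$ is greater than $W+C$ on $\{s=R\}$. Replace $W+C$ in $\{s\geq R\}$ by the minimum of the two. This gives a supersolution $W_1$ satisfying \eqref{inf}. Let $h$ be harmonic in $E_R$, with $h=\phi$ on $\partial\Omega$ and $h=W_1+1$ on $\partial B_R$. Replacing $W_1$ by $\min\{h,W_1\}$ in $\ol{E_R}$ gives a supersolution $\ol u$ satisfying \eqref{bc} and \eqref{inf}. Lemma \ref{Acomp} now gives existence and uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $J$ be the set of $c$ for which a solution exists. By Lemma \ref{sub} and Proposition \ref{perron}, $J$ is a nonempty interval, unbounded above. By comparison,
$$0\le u_c-u_{c'}\le c-c'\quad\mbox{in }\ol E,\qquad c,c'\in J,\ c'\le c.$$
So if $c_j\in J$ converges, then $u_{c_j}$ converges uniformly on $\ol E$, and the limit solves the limiting problem. Thus $J$ is closed.

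Suppose that $J=\R$. For $c<0$, the function $(u_c-cu_1)/(1-c)$ is a subsolution by Lemma \ref{Aconv}. It has boundary value $\phi$ and asymptotic constant $0$, so it lies below $u_0$. That is,
$$u_c\le u_0+c(u_1-u_0).$$
Choose $\xi\in\partial\Omega$ with $|\xi|=r_0:=\max_{\ol\Omega}|x|$, and $R>r_0+1$ with $u_1-u_0\ge\frac12$ on $\partial B_R$. Then $u_c\le C$ on $\partial B_{r_0}$ and $u_c\le C+c/2$ on $\partial B_R$, with $C$ independent of $c$. Since $u_c$ is subharmonic, it tends to $-\infty$ uniformly on the sphere $\Sigma=\{|x|^2=r_0^2+1\}$ as $c\to-\infty$.

By Lemma \ref{Aconv}, $u_c$ is subharmonic on the hyperplanes $(1+\eps)\xi+\xi^\perp\subset E$, $\eps>0$. Apply the maximum principle on the unit disc centered at $(1+\eps)\xi$ and let $\eps\to0$. We obtain $\phi(\xi)\le\max_\Sigma u_c$ for all $c$, a contradiction. Hence $J=[c_*,\infty)$ with $c_*\in\R$.

For large $R$ we have $|u_c-U-c|\le1$ on $\{s=R\}$. Lemma \ref{far} and comparison give $|u_c-U-c|\le(R/s)^p$ for $s\ge R$.

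To prove \eqref{rate}, fix $0<\tau<\min\{\sigma,1\}$, with $\tau\le\beta-n$ if $\beta>n$. Set
$$\omega(s)=s^{2-\beta}\ \ (\beta<n),\qquad\omega(s)=s^{2-n}\ln s\ \ (\beta=n),\qquad\omega(s)=s^{2-n}-s^{2-n-\tau}\ \ (\beta>n).$$
Then $-L_0\omega$ equals $(\beta-2)(n-\beta)s^{-\beta}$, $(n-2)s^{-n}$ and $\tau(n-2+\tau)s^{-n-\tau}$ respectively. In each case, for large $s$, $\omega$ decreases to zero and
$$|D^2\omega|\le Cs^{-2}\omega,\qquad-L_0\omega\ge C^{-1}(s^{-\beta}+s^{-2-\tau}\omega).$$
For $Z=\pm D^2\omega/\omega(R)$ and $s\ge R$, the right side of \eqref{taylor} is at most
$$C(s^{-\sigma}+s^{-2})s^{-2}\omega/\omega(R)+Cs^{-\beta}.$$
This is less than $-L_0\omega/\omega(R)$ when $R$ is large. So $U+c-\omega/\omega(R)$ is a subsolution and $U+c+\omega/\omega(R)$ is a supersolution in $\{s>R\}$. Comparison gives \eqref{rate}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Let $d$ be the signed distance to $\partial\Omega$, positive in $E$. On $\partial\Omega$, $\nu=Dd$ is the unit normal pointing into $E$, the restriction of $D^2d$ to $\nu^\perp$ is the second fundamental form, and $H=\Delta d$ is its trace.

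As in Trudinger's treatment of the double normal derivative \cite{T}, we use a limiting operator. For a unit vector $e$ put
\begin{equation}\label{Glim}
G^e(M,z)=\lim_{N\to+\infty}G(M+Ne\otimes e,z)\le\frac{\tr M-e^TMe}{n-1}.
\end{equation}
The limit is increasing, and the bound comes from \eqref{G3}. By \eqref{G1}, $G^e$ is Lipschitz in $(M,z)$. Also $G^{Oe}(OMO^T,z)=G^e(M,z)$ for orthogonal $O$. Hence $G^e(M,z)$ is continuous in $(e,M,z)$, and by Dini's theorem the limit is uniform on compact sets.

\begin{lemma}\label{key}
Let $\partial\Omega$ be strictly $(k-1)$-convex at $\xi$, and let $\delta\geq0$. Suppose that, near $\xi$, the functions $w$ and $f>0$ are continuous on $\ol E$ and $G(D^2w,f)\ge\delta$ in $E$ in the viscosity sense. If $\psi$ is $C^2$ up to the boundary, $\psi\ge w$ in $\ol E$ near $\xi$, and $\psi(\xi)=w(\xi)$, then
\begin{equation}\label{key1}
G^{\nu}(D^2\psi,f)\ge\delta\quad\mbox{at }\xi.
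\end{equation}
In particular,
\begin{equation}\label{key2}
\Delta_{\partial\Omega}\psi+H\psi_\nu\ge0\quad\mbox{at }\xi.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{block} we can choose $N$ large and then $\theta>0$ small so that $q=d+Nd^2-\theta|x-\xi|^2$ has $D^2q(\xi)\in\Gamma_k$. Note that $q(\xi)=0$ and $Dq(\xi)=\nu$. For small $r>0$, we have $D^2q\in\Gamma_k$ and $Dq\ne0$ in $\ol{B_r(\xi)}$, and
$$K_r:=\{q\ge0\}\cap\ol{B_r(\xi)}\subset E\cup\{\xi\}.$$

Let $\psi_1=\psi+|x-\xi|^4$. By continuity there is $y\in B_r(\xi)$ with $q(y)>0$ and $(\psi_1-w)(y)<r^4/2$. Put $\chi(q)=r^4(1-\exp(-\Lambda q))$, with $\Lambda$ so large that $\chi(q(y))>r^4/2$. The function $w-\psi_1+\chi(q)$ is positive at $y$. It is nonpositive at the points of $K_r$ where $q=0$ or $|x-\xi|=r$. So it has a local maximum at a point $x_r\in E\cap B_r(\xi)$.

Since $\chi'>0$ and $D^2q\in\Gamma_k$, \eqref{G2} gives at $x_r$
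$$\delta\le G\big(D^2\psi_1-\chi'D^2q-\chi''Dq\otimes Dq,\,f\big)\le G\big(D^2\psi_1-\chi''Dq\otimes Dq,\,f\big)\le G^{Dq/|Dq|}(D^2\psi_1,f).$$
Letting $r\to0$ proves \eqref{key1}. The trace of $D^2\psi$ on $\nu^\perp$ is $\Delta_{\partial\Omega}\psi+H\psi_\nu$, so \eqref{key2} follows from \eqref{Glim}.
\end{proof}

In the rest of this section the data are as in Theorem \ref{thm2}, and $\phi$ is extended to $C^{m,\alpha}(\R^n)$. For $0\le t\le1$ let $G_t(M,z)=G(M,z)+t\tr M$. By concavity and homogeneity,
\begin{equation}\label{bellman}
G_t(M,z)=\min_{(\Theta,\lambda)\in\mathcal K}\big\{\tr\big((\Theta+tI)M\big)-\lambda z\big\},
\end{equation}
where $\mathcal K$ is the set of values of $((G^{ij}),-G_z)$. This set is bounded by \eqref{G1}. So for $t>0$, $G_t$ is a smooth uniformly elliptic Bellman operator.

\begin{lemma}\label{boot}
Let $D$ be $E_R$ or a collar $\{0<d<\delta\}$. If a solution $u$ of \eqref{eq}, \eqref{bc} has $D^2u\in L^\infty(D)$, then $u\in C^{m,\alpha}_{\rm loc}(D\cup\partial\Omega)$.
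\end{lemma}

\begin{proof}
In \eqref{bellman} with $t=0$, keep only the derivatives of $G$ at points of a compact set containing the essential range of $(D^2u,f)$. This defines a uniformly elliptic Bellman operator $\tilde G$ with $\tilde G(D^2u,f)=0$ almost everywhere, hence in the viscosity sense. By Lemma \ref{AEK} and Schauder theory for the smooth equation $G=0$, $u\in C^{m,\alpha}_{\rm loc}(D)$. On a thinner collar, $u$ therefore has $C^{m,\alpha}$ boundary values. By the maximum principle it coincides there with the solution of $\tilde G=0$ given by Lemma \ref{AEK}, which is $C^{2,\gamma}$ up to the boundary. Schauder theory completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $c\ge c_*$ and write $u=u_c$.

\medskip\noindent\emph{Step 1. Regularity near infinity.}
For large $|y|$ put
$$Q_y(x)=U(y)+c+DU(y)\cdot(x-y)+\tfrac12(x-y)^TA(x-y).$$
By \eqref{profile} and \eqref{inf}, $\sup_{B_2(y)}|u-Q_y|\to0$ as $|y|\to\infty$. Since $f\to F(A)$ and $f\in C^{0,\alpha}(\ol E)$, also $\|f-F(A)\|_{C^{0,\alpha/2}(B_2(y))}\to0$. Let $\eps_0$ be given by Lemma \ref{Asavin} with $\gamma=\alpha/2$. Let $R$ be any radius so large that both quantities are at most $\eps_0/2$ for $|y|\ge R$. By that lemma, $u-Q_y$ is bounded in $C^{2,\alpha/2}(B_{1/2}(y))$ uniformly in $y$. Thus $u$ is $C^{m,\alpha}_{\rm loc}$ for $|x|\ge R$, and $D^2u\to A$ by interpolation.

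\medskip\noindent\emph{Step 2. A strict continuous subsolution.}
If $c>c_*$, take $R$ so large that also $u>u_{c_*}$ on $\partial B_{R+3}$. Then choose $\eps>0$ such that
$$w=u_{c_*}+\eps\rho_{R+3}$$
is at most $u$ on $\partial B_{R+3}$. If $c=c_*$, take $\eps=0$ and $w=u$. By Lemma \ref{Aconv}, $w-\eps|x|^2$ is a subsolution. In both cases, \eqref{G2} and comparison give
\begin{equation}\label{strict}
G(D^2w,f)\ge2\eps\ \mbox{ and }\ w\le u\ \mbox{ in }E_{R+3},\qquad w=\phi\ \mbox{ on }\partial\Omega.
\end{equation}

\medskip\noindent\emph{Step 3. Approximation.}
By Lemma \ref{AEK} and Schauder theory, for $0<t\le1$ there is $v=v^t\in C^{m,\alpha}(\ol{E_{R+3}})$ with
$$G_t(D^2v,f)=0\ \mbox{ in }E_{R+3},\qquad v=u\ \mbox{ on }\partial E_{R+3}.$$
By \eqref{G3}, $-t\Delta v=G(D^2v,f)<\Delta v/n$. Hence, up to the boundary,
\begin{equation}\label{sign}
\Delta v>0,\qquad G(D^2v,f)<0.
\end{equation}
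Therefore $w\le u\le v\le h$, where $h$ is the harmonic function in $E_{R+3}$ with the boundary values of $u$. The upper relaxed limit of $v^t$ as $t\to0$ is a subsolution of $G=0$ \cite[Section 6]{CIL}, and it lies below $h$. By comparison it lies below $u$. So $v^t\to u$ uniformly.

For small $t$, Lemma \ref{Asavin} now applies to $v$ in $B_2(y)$ for all $|y|=R$. It gives
\begin{equation}\label{outer}
|Dv|+|D^2v|\le C\quad\mbox{on }\partial B_R.
\end{equation}
Here and below, constants are independent of $t$. Let $L=(G^{ij}(D^2v,f)+t\delta_{ij})D_{ij}$. By \eqref{G1}, the coefficients of $L$ are bounded independently of $t$, and $L|x|^2\ge2$.

\medskip\noindent\emph{Step 4. Gradient estimate.}
From $v\le h$ we get $v_\nu\le C$ on $\partial\Omega$. The function $v$ touches $w$ from above at every point of $\partial\Omega$. So \eqref{key2} gives $\Delta_{\partial\Omega}\phi+Hv_\nu\ge0$. Since $k\geq2$, $H>0$, and thus $v_\nu\ge-C$. For a unit vector $e$, $|Lv_e|=|G_zf_e|\le C$. The maximum principle for $v_e+C|x|^2$ and \eqref{outer} give
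\begin{equation}\label{grad}
|Dv|\le C\quad\mbox{in }E_R.
\end{equation}
Hence $u\in C^{0,1}_{\rm loc}(\ol E)$, also when $c=c_*$. In Steps 5--7 we assume $c>c_*$, so that $\eps>0$.

\medskip\noindent\emph{Step 5. Tangential and mixed derivatives on $\partial\Omega$.}
On $\nu^\perp$ we have $D^2v=D^2\phi+(v-\phi)_\nu D^2d$, which is bounded by \eqref{grad}. Fix $\xi\in\partial\Omega$. Use coordinates centered at $\xi$ with $\nu(\xi)=e_n$, in which $\partial\Omega$ is locally the graph $x_n=\zeta(x')$. For $i<n$ take the vector field of \cite{CNS},
$$X=e_i+\sum_{j<n}\zeta_{ij}(0)(x_je_n-x_ne_j).$$
It satisfies $|X\cdot\nu|\le C|x|^2$ on $\partial\Omega$. It generates rigid motions, so $L(X\cdot Dv)=-G_z\,X\cdot Df$. Thus, by \eqref{grad}, each of the functions $Y=\pm X\cdot D(v-\phi)$ satisfies
$$|LY|\le C\ \mbox{ in }E_R,\qquad|Y|\le C_1|x|^2\ \mbox{ on }\partial E_R.$$
Consider
$$\psi=v+K^{-1}(C_1|x|^2-Y).$$
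By concavity, $G_t(D^2\psi,f)\le L(\psi-v)\le C/K$. Fix $K$ with $C/K<2\eps$.

We claim that $\psi\ge w$ in $\ol{E_R}$. This holds on $\partial E_R$. At an interior maximum of $w-\psi$, \eqref{strict} would give $G(D^2\psi,f)\ge2\eps$. Then $\Delta\psi>0$ and $G_t(D^2\psi,f)\ge2\eps$ at that point, which is impossible. The claim follows.

On $\partial\Omega$ we have $0\le\psi-\phi\le2C_1K^{-1}|x|^2$. So $\psi(\xi)=w(\xi)$ and $\Delta_{\partial\Omega}\psi(\xi)\le C$. Now \eqref{key2} gives $\psi_\nu(\xi)\ge-C$, and therefore $Y_\nu(\xi)\le C$. Since $Y_\nu(\xi)=\pm(v-\phi)_{in}(\xi)$, we conclude that $|v_{in}(\xi)|\le C$.

\medskip\noindent\emph{Step 6. The double normal derivative on $\partial\Omega$.}
Write $D^2v(\xi)=M_0+v_{\nu\nu}\,\nu\otimes\nu$. By Step 5, $(\nu,M_0,f(\xi))$ stays in a compact set independent of $\xi$ and $t$. By \eqref{strict} and \eqref{key1} with $\psi=v$,
$$G^\nu(M_0,f(\xi))=G^\nu(D^2v(\xi),f(\xi))\ge2\eps.$$
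The limit \eqref{Glim} is locally uniform. So there is $N_0$, independent of $\xi$ and $t$, such that $G(M_0+N\nu\otimes\nu,f(\xi))\ge\eps$ for all $N\ge N_0$. The second inequality in \eqref{sign} forces $v_{\nu\nu}(\xi)<N_0$, and the first gives $v_{\nu\nu}(\xi)\ge-C$.

\medskip\noindent\emph{Step 7. Proof of {\rm(i)}.}
Differentiate the equation twice in a unit direction $e$. Joint concavity of $G_t$ gives $Lv_{ee}\ge-G_zf_{ee}\ge-C$. The maximum principle for $v_{ee}+C|x|^2$, with \eqref{outer} and Steps 5 and 6, yields $v_{ee}\le C$ in $E_R$. Since $\Delta v>0$, $|D^2v|\le C$. Letting $t\to0$ gives $D^2u\in L^\infty(E_R)$. By Lemma \ref{boot} and Step 1, $u\in C^{m,\alpha}_{\rm loc}(\ol E)$. The equation $G(D^2u,f)=0$ then holds on $\ol E$, so $D^2u\in\Gamma_k$ there.

\medskip\noindent\emph{Step 8. Proof of {\rm(ii)}.}
Let $c=c_*$. After Steps 1 and 4, only the last assertion remains. Suppose that $D^2u$ is bounded near $\partial\Omega$. By Lemma \ref{boot}, $u\in C^{2,\alpha}(\ol D)$ for some collar $D=\{0<d<\delta\}$. The linearization of $G$ at $u$ is uniformly elliptic on $\ol D$, with H\"older coefficients and no lower order terms. By the implicit function theorem, for small $\theta>0$ there is $\tilde u\in C^{2,\alpha}(\ol D)$ with
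$$G(D^2\tilde u,f)=0\ \mbox{ in }D,\qquad\tilde u=\phi\ \mbox{ on }\partial\Omega,\qquad\tilde u=u-\theta\ \mbox{ on }\{d=\delta\}.$$
By comparison, $\tilde u\ge u-\theta$ in $D$. Extend $\tilde u$ by $u-\theta$ to $\{d>\delta\}$. A function touching $\tilde u$ from above at a point of $\{d=\delta\}$ also touches $u-\theta$ from above. So $\tilde u$ is a subsolution in $E$, with boundary value $\phi$ and asymptotic constant $c_*-\theta$. By Proposition \ref{perron} the problem is solvable for $c_*-\theta$. This contradicts Theorem \ref{thm1}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

We use the regularized maximum $\rmax\{u,v\}=\frac{u+v}2+\vartheta(\frac{u-v}2)$, where $\vartheta$ is smooth, even and convex, and $\vartheta(\tau)=|\tau|$ outside a small interval. Its Hessian is a convex combination of $D^2u$ and $D^2v$ plus a nonnegative matrix. So it preserves uniform $k$-convexity.

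\begin{proof}[Proof of Theorem \ref{thm3}]
Theorem \ref{thm1} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. If (iii) holds, then (P) holds with $\rho_R=u+|x|^2$. Also (i)$\Rightarrow$(iv), with $v=\rho$.

Assume (iv). By \eqref{block}, there are $N,\delta>0$ such that $\rho_0=d+Nd^2$ is uniformly $k$-convex on $\{0\le d\le\delta\}$. Subtract constants from the functions in (iv) and take the maximum of finitely many of them. By compactness this gives a $k$-convex $v$ with $v<0$ on $\ol\Omega$ and $v>0$ on $\{d=\delta\}$. These inequalities persist for $v_1=v+\theta|x|^2$ with small $\theta>0$. Choose $K>0$ with $Kv_1>\rho_0$ on $\{d=\delta\}$. Consider the function equal to $\max\{\rho_0,Kv_1\}$ on $\{0\le d\le\delta\}$ and to $Kv_1$ on $\{d\geq\delta\}$. A large multiple of it satisfies (P).

It remains to prove (P)$\Rightarrow$(i). We first show that $\partial\Omega$ is strictly $(k-1)$-convex. Let $\Sigma\subset\partial\Omega$ be the relatively open set where this holds. The function $\rho_R$ is subharmonic, so comparison with a harmonic function gives $\rho_R\le Kd$ near $\partial\Omega$ for some $K>0$. By \eqref{G2}, $G(D^2\rho_R,F(I))\ge G(2I,F(I))=1$. Lemma \ref{key} yields
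$$G^\nu(KD^2d,F(I))\ge1\quad\mbox{on }\Sigma.$$
This inequality extends to $\ol\Sigma$ by continuity, and by \eqref{block} it implies strict $(k-1)$-convexity. So $\Sigma$ is closed. Since $E$ is connected, it lies on the unbounded side of each component of $\partial\Omega$. A point of that component farthest from the origin therefore has positive principal curvatures, and belongs to $\Sigma$. Hence $\Sigma=\partial\Omega$.

Both properties of $\Omega$ used in Sections 2--4 now hold. Apply the results of those sections to $g\equiv S_{k,l}(I)$, $U=\frac12|x|^2$, $\phi=0$ and some $c>c_*$. We obtain $u\in C^\infty(\ol E)$ with $D^2u\in\Gamma_k$ on $\ol E$, $u=0$ on $\partial\Omega$, and $u\to+\infty$ at infinity. On $\partial\Omega$ the tangential trace $Hu_\nu$ of $D^2u$ is positive, so $u_\nu>0$.

Extend $u$ smoothly across $\partial\Omega$. Choose $\delta>0$ so that on $\{|d|\le\delta\}$ the function $u$ is uniformly $k$-convex and has the sign of $d$. Choose $\theta>0$ so small that $\theta(|x|^2+1)<u$ on $\{d=\delta\}$ and $\theta(|x|^2-R^2)>u$ on $\{d=-\delta\}$. Define
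$$\rho=\begin{cases}
\rmax\{u,\theta(|x|^2+1)\},&d\ge\delta,\\
u,&0\le d\le\delta,\\
\rmax\{u,\theta(|x|^2-R^2)\},&-\delta\le d\le0,\\
\theta(|x|^2-R^2),&d\le-\delta.
\end{cases}$$
If the regularization interval is small enough, then $\rho$ is smooth and uniformly $k$-convex, has the sign of $d$, and equals $u$ near $\partial\Omega$. It tends to $+\infty$ at infinity. Thus $\Omega\in\mathcal D_k$.
\end{proof}

The second condition in (iv) is the analogue, for $k$-convex functions, of polynomial convexity in complex analysis. We close with examples.

\begin{remark}\label{ex1}
Let $\partial\Omega$ be $C^2$ and strictly $(k-1)$-convex, with $x\cdot\nu>0$, and let $\mu$ be the Minkowski functional of $\Omega$. As in \cite{LX}, consider
$$D^2\mu^N=N\mu^{N-1}\big(D^2\mu+(N-1)\mu^{-1}D\mu\otimes D\mu\big).$$
For large $N$ this lies in $\Gamma_k$ on $\partial\Omega$ by \eqref{block}, and then on $\R^n\setminus\{0\}$ by homogeneity. The function $\rho=\rmax\{\mu^N-1,\frac12(R^{-2}|x|^2-1)\}$ shows that $\Omega\in\mathcal D_k$.
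\end{remark}

\begin{remark}\label{ex2}
Let $k<n$ and $x=(y,z)\in\R^{n-k}\times\R^k$. Any smooth bounded open subset of $\R^{n-k}$ has the form $\{P<0\}$, where $P$ is smooth, $P=|y|^2$ outside a compact set, and $0$ is a regular value. Since $\operatorname{diag}(0,I_k)\in\Gamma_k$, the function $\rho=P(y)+N|z|^2$ is uniformly $k$-convex for large $N$. So $\{\rho<0\}\in\mathcal D_k$, and this set deformation retracts onto $\{P<0\}$.
\end{remark}

\begin{remark}\label{ex3}
Let $\Omega$ be the $\eps$-neighborhood in $\R^n$ of the unit sphere of $\R^{n-k+1}\times\{0\}$. Its boundary has $k-1$ principal curvatures equal to $1/\eps$, and the others stay bounded as $\eps\to0$. So for small $\eps$ it is strictly $(k-1)$-convex, and $E$ is connected. By Lemma \ref{Aconv}, $v(0)\le\max_{\ol\Omega}v$ for every $k$-convex $v\in C^0(\R^n)$. Thus (iv) fails. For $\phi=-|x|^2$, problem \eqref{eq}, \eqref{bc} has no solution, whatever the behavior at infinity.
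\end{remark}

\section{Appendix}

\begin{lemma}\label{Acomp}
Let $D$ be a bounded open set, $h\in C^0(\ol D)$ positive, and $0\le t\le1$. Let $\ul u$ be an upper semicontinuous subsolution and $\ol u$ a lower semicontinuous supersolution of $G_t(D^2u,h)=0$, with $\ul u\le\ol u$ on $\partial D$. Then $\ul u\le\ol u$ in $D$. If both are continuous on $\ol D$ and agree on $\partial D$, there is a continuous solution between them. The same statements hold for $D=E$ if, at infinity, $\limsup(\ul u-\ol u)\le0$ in the first and $\ul u-\ol u\to0$ in the second.
\end{lemma}

\begin{proof}
If comparison fails, then for small $\eps>0$ the function $\ul u+\eps|x|^2-\ol u$ attains its maximum only in $D$. By \cite[Lemma 3.1 and Theorem 3.2]{CIL}, there are points $x_j,y_j$ with $|x_j-y_j|\to0$ and matrices $X_j\le Y_j$ such that
$$2\eps\le G_t(X_j,h(x_j))-G_t(Y_j,h(y_j))\le\kappa|h(x_j)-h(y_j)|.$$
This is impossible. For $D=E$, apply the result on $E_R$ to $\ul u-\eps$ and $\ol u$, and let $R\to\infty$, $\eps\to0$. Existence follows from Perron's method \cite[Section 4]{CIL}.
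\end{proof}

\begin{lemma}\label{Aconv}
A convex combination of subsolutions of \eqref{eq} is a subsolution. So is the sum of a subsolution and a $k$-convex function. A $k$-convex function is subharmonic on every affine subspace of dimension at least $n-k+1$.
\end{lemma}

\begin{proof}
For linear elliptic inequalities with constant coefficients and continuous right-hand side, the viscosity and distributional notions agree on continuous functions \cite{I}. By \eqref{bellman}, $w$ is thus a subsolution exactly when $\Theta^{ij}D_{ij}w\ge\lambda f$ in distributions for all $(\Theta,\lambda)\in\mathcal K$. By \eqref{G2}, a $k$-convex $v$ satisfies $\Theta^{ij}D_{ij}v\ge0$. The first two assertions follow.

Let $\Pi$ be the orthogonal projection onto a subspace of dimension at least $n-k+1$. Repeated use of \eqref{block} gives $\tr(\Pi M)\ge0$ on $\ol{\Gamma_k}$. So $\tr((\Pi+\eps I)D^2v)\ge0$ in distributions for all $\eps>0$, and hence for $\eps=0$. The mollifications of $v$ are therefore subharmonic on all translates of the subspace, and they converge locally uniformly to $v$.
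\end{proof}

\begin{lemma}[Evans, Krylov]\label{AEK}
Let $D$ be a bounded open set with $C^4$ boundary, $f\in C^2(\ol D)$, and let $\mathcal K'$ be a bounded set of pairs $(\Theta,\lambda)$ with $\Theta\ge\theta I$ for a fixed $\theta>0$. There is $\gamma\in(0,1)$ such that viscosity solutions of
$$\inf_{(\Theta,\lambda)\in\mathcal K'}\{\Theta^{ij}D_{ij}v-\lambda f\}=0\quad\mbox{in }D$$
belong to $C^{2,\gamma}_{\rm loc}(D)$, and the Dirichlet problem with $C^4$ boundary values has a solution in $C^{2,\gamma}(\ol D)$.
\end{lemma}

\begin{proof}
See \cite{K1}, \cite[Chapter 17]{GT} and \cite[Theorems 6.6 and 8.1]{CC}.
\end{proof}

The next lemma is an inhomogeneous form of Savin's theorem. More general statements are in \cite{LZ}; we include a derivation by Caffarelli's iteration \cite[Chapter 8]{CC}.

\begin{lemma}\label{Asavin}
Let $A\in\Gamma_k$ and $0<\gamma<1$. There are $\eps_0,C>0$ with the following property. Suppose that $0\le t\le\eps_0$, $\|h-F(A)\|_{C^{0,\gamma}(B_2)}\le\eps_0$, and $v$ is a viscosity solution of $G_t(D^2v,h)=0$ in $B_2$. If $|v-Q|\le\eps_0$ in $B_2$ for a quadratic polynomial $Q$ with $D^2Q=A$, then $\|v-Q\|_{C^{2,\gamma}(B_{1/2})}\le C$.
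\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 1.1]{S}. Let $\mathcal H(M)$ be degenerate elliptic, with $\mathcal H(0)=0$, and $C^2$ and uniformly elliptic near $0$. Then viscosity solutions of $\mathcal H(D^2\varphi)=0$ in $B_1$ with $|\varphi|\le\eps_1$ are bounded in $C^{2,1/2}(B_{1/2})$. The number $\eps_1>0$ and the bound depend only on $n$ and the bounds for $\mathcal H$ near $0$. We apply this to $\mathcal H=G_t(M_0+\cdot\,,z)$, where $G_t(M_0,z)=0$, $|M_0-A|\le1$ and $z$ is near $F(A)$. Schauder estimates for $\varphi$ and $D\varphi$ then give, uniformly in these parameters,
\begin{equation}\label{C3}
\|\varphi\|_{C^3(B_{1/4})}\le C\|\varphi\|_{L^\infty(B_1)}.
\end{equation}

Fix $y\in B_{1/2}$. For small $\mu,\eps$ chosen below, we construct quadratic polynomials $P_j$ with
$$G_t(D^2P_j,h(y))=0,\qquad|v-P_j|\le\eps\mu^{j(2+\gamma)}\ \mbox{ in }B_{\mu^j}(y).$$
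For $j=0$, add to $Q$ a multiple of $|x-y|^2$ of size $O(\eps_0)$. Given $P_j$, let $r=\mu^j$. The functions $v\mp\kappa\eps_0r^\gamma(r^2-|x-y|^2)$ are a subsolution and a supersolution of $G_t(D^2\tilde v,h(y))=0$ in $B_r(y)$. Lemma \ref{Acomp} gives a solution $\tilde v$ between them. Apply \eqref{C3} to $\varphi(x)=r^{-2}(\tilde v-P_j)(y+rx)$, which is bounded by $2\eps r^\gamma$ if $\kappa\eps_0\le\eps$. The second order Taylor polynomial $P_{j+1}$ of $\tilde v$ at $y$ solves the frozen equation and satisfies
$$|D^2P_{j+1}-D^2P_j|\le C\eps r^\gamma,\qquad|v-P_{j+1}|\le(C\eps\mu^3+\kappa\eps_0)r^{2+\gamma}\ \mbox{ in }B_{\mu r}(y).$$

Choose $\mu\le\frac14$ with $C\mu^3\le\frac12\mu^{2+\gamma}$. Next choose $\eps\le\eps_1/2$ with $C\eps\sum_j\mu^{j\gamma}\le\frac12$. Finally choose $\eps_0$ so small that $\kappa\eps_0\le\frac12\eps\mu^{2+\gamma}$, $|D^2P_0-A|\le\frac12$ and $|v-P_0|\le\eps$ in $B_1(y)$. The induction then closes. So $v-Q$ is pointwise $C^{2,\gamma}$ at every $y\in B_{1/2}$ with uniform constants, which gives the estimate.
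\end{proof}

\begin{lemma}\label{Aprofile}
Suppose that $g=\tilde g+O(|x|^{-\beta})$ with $\beta>2$, where $\tilde g\in C^1$ and $|\tilde g-1|+|x||D\tilde g|=O(|x|^{-\gamma})$ for some $\gamma>0$. Let $A\in\Gamma_k$, $S_{k,l}(A)=1$, and $0<\sigma<\min\{\gamma,1\}$. Then $g$ has a profile $U$ with $D^2U-A=O(|x|^{-\sigma})$.
\end{lemma}

\begin{proof}
Let $C^{j,1/2}_\tau$ be the space of functions on $\R^n$ with finite norm
$$\|v\|_{C^{j,1/2}(B_2)}+\sup_{R\ge1}R^{-\tau}\|v(R\,\cdot)\|_{C^{j,1/2}(B_4\setminus B_1)}.$$
The map $v\mapsto F(A+D^2v)-1$ is $C^1$ from a neighborhood of $0$ in $C^{2,1/2}_{2-\sigma}$ to $C^{0,1/2}_{-\sigma}$. Its derivative at $0$ is $L_0$, which becomes $\Delta$ after a linear change of variables. With $\Phi$ the fundamental solution of $\Delta$, put
$$v(x)=\int_{\R^n}\Big[\Phi(x-y)-\mathbf 1_{\{|y|>1\}}\big(\Phi(y)-x\cdot D\Phi(y)\big)\Big]h(y)\,dy.$$
For $|y|>2|x|+1$ the bracket is $O(|x|^2|y|^{-n})$. On the remaining region we estimate its three terms separately. Since $0<\sigma<1$, this gives $|v|\le C\|h\|_{C^{0,1/2}_{-\sigma}}(1+|x|)^{2-\sigma}$. Also $\Delta v=h$. By Schauder estimates, $h\mapsto v$ is a bounded right inverse. So the image of the nonlinear map contains a neighborhood of $0$.

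Multiply $\tilde g^{1/(k-l)}-1$ by a standard cutoff which vanishes in $B_R$ and equals $1$ outside $B_{2R}$. The product has norm $O(R^{\sigma-\gamma})$ in $C^{0,1/2}_{-\sigma}$. For large $R$ it is therefore the image of some $v$, and $U=\frac12x^TAx+v$ is the required profile.
\end{proof}

\end{document}
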